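# Slowly varying large solutions of the 2D compressible Navier–Stokes equations without exact mean constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Zhang constructed global solutions on $\mathbb T\times\mathbb R$ from large, slowly varying data whose cross-sectional mass and momentum are exactly constant. We remove one of their three constraints and replace the other two by an open condition, with a tolerance independent of the slowness parameter and of the size of the data. No decay at infinity is needed, and every $\gamma\ge1$ is allowed. The main step is an $L^\infty$ bound, uniform in time and viscosity, for small-amplitude solutions of the one-dimensional system with physical viscosity.

## 1. Results

On $\Omega=\mathbb T\times\mathbb R$ consider
$$\rho_t+\operatorname{div}(\rho\mathbf u)=0,\qquad \rho(\mathbf u_t+\mathbf u\cdot\nabla\mathbf u)+\nabla(p_0\rho^\gamma)=\mathcal L\mathbf u:=\mu\Delta\mathbf u+\mu'\nabla\operatorname{div}\mathbf u,\tag{1.1}$$
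where $p_0,\mu>0$, $\nu=\mu+\mu'>0$ and $\gamma\ge1$. The data are
$$(\rho,u_1,u_2)|_{t=0}=(\varsigma,w_1,w_2)(x_1,\varepsilon x_2).\tag{1.2}$$
A bar denotes the mean in $x_1$.

### Previous work

Lu and Zhang [LZ, Theorem 1.2] prove global existence for small $\varepsilon$. They assume $1\le\gamma\le2$, $\inf\varsigma>0$, $\partial_y^j(\varsigma-1,w_1,w_2)\in(L^2\cap L^\infty)(\mathbb R_y;H^5(\mathbb T))$ for $j\le2$, and
$$\bar\varsigma\equiv1,\qquad\overline{\varsigma w_1}\equiv0,\qquad\overline{\varsigma w_2}\equiv0.\tag{1.3}$$
Related reductions treat three dimensions with two slow variables [Y] and thin periodic domains [LLS]. Other recent two-dimensional results require a small quantity containing the energy [XZ], or a bulk viscosity growing with the density [FJLL].

Condition (1.3) removes the long waves. If the means are nonconstant, these waves carry energy of order at least $1/\varepsilon$ and can steepen into viscous shocks. Controlling them pointwise amounts to a viscosity-independent $L^\infty$ bound for the one-dimensional Navier–Stokes system. Small-data bounds of this kind are known for the inviscid system [GL] and for artificial viscosity [BB]. For physical viscosity, [CP] and [CKV] identify the lack of such a bound as a main difficulty and work without it. I know of no earlier result that supplies it.

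### What is new

Put $V=(\log\rho,\mathbf u)$, $\Omega_j=\mathbb T\times[j,j+1]$ and $|f|_k=\sup_j\|f\|_{H^k(\Omega_j)}$. A *strong solution* has $\sup_{t\le T}|V|_2$ and $\sup_j\|\mathbf u\|_{L^2(0,T;H^3(\Omega_j))}$ finite for every $T$. Let $V^y(t,x_1)$ be the planar solution with data $(\varsigma,w_1,w_2)(\cdot,y)$.

**Theorem 1.** For every $\delta>0$ there is $\delta_1>0$, depending only on $\delta,p_0,\gamma,\mu,\mu'$, with the following property. Let $(\varsigma,w_1,w_2)\in W^{2,\infty}(\mathbb R;H^5(\mathbb T))$ satisfy $\inf\varsigma>0$ and
$$\sup_y\big(|\bar\varsigma-1|+|\overline{\varsigma w_2}|\big)\le\delta_1.\tag{1.4}$$
Then, for all sufficiently small $\varepsilon$, problem (1.1)–(1.2) has a unique global strong solution. There are $C,T_0,\lambda>0$, independent of $\varepsilon$, such that:

- $|V(t)|_2\le C$ and $|\partial_1V(t)|_1\le Ce^{-\lambda t}$ for all $t\ge0$;
- $|V-V^{\varepsilon x_2}|\le C\varepsilon$ for $t\le T_0$;
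- $|\log\rho|+|u_2|\le\delta$ for $t\ge T_0$.

There is no condition on $\overline{\varsigma w_1}$, and all data admitted in [LZ] are covered. The smallness in (1.4) is not removed. I do not claim the all-time comparison with $V^{\varepsilon x_2}$ proved in [LZ] under (1.3), since that approximation ignores the propagation of the long waves.

Taking profiles independent of $x_1$ and rescaling gives the following.

**Corollary 2.** For every $\delta>0$ there is $\delta_1>0$ with the following property. If $(\rho_0,u_0)\in W^{2,\infty}(\mathbb R)$ and $|\rho_0-1|+|u_0|\le\delta_1$, then the one-dimensional solution with viscosity $\varepsilon\nu$ satisfies $|\log\rho|+|u|\le\delta$ for all times and all sufficiently small $\varepsilon$.

The core of the paper concerns the forced Lagrangian system
$$v_t=u_x,\qquad u_t+P_x=0,\qquad P=p(v)-u_x/v-g,\tag{1.5}$$
where $p$ is smooth, $p'(1)=-1$ and $p''(1)>0$. Write $U=(v-1,u)$ and $\|g\|=\sup_x\int_x^{x+1}(|g|+|g_x|)$.

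**Theorem 3.** There is $b>0$ with the following property. Given $K,\lambda>0$ and $\delta\le\delta_*(p,K)$, there is $\delta_0>0$ such that every smooth $x$-periodic solution of (1.5) on $[0,T]$ with
$$|U|\le\delta,\qquad|U_x|\le K\delta^2,\qquad\|U(0)\|_{C^1}\le\delta_0,\qquad\|g(t)\|\le\delta_0e^{-\lambda t}$$
satisfies $|U|\le\delta^{1+b}$. The constants are independent of $T$ and of the period.

Section 3 bounds the Riemann invariants from above by a nonlocal maximum principle. Sections 4–6 bound the pressure from below. There we show that a rarefaction requires nearby dissipation, and that too little dissipation is available near a minimum of the pressure. Section 7 proves Theorem 1.

I borrow the effective velocity of Kanel' and Bresch–Desjardins, Lax's entropies, the Cole–Hopf transform, and the decay mechanism of Oleinik and [GL]. Testing an entropy against a function of a potential follows [DOW].

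## 2. Entropy identities

In Sections 2–6 the hypotheses of Theorem 3 hold. Constants $C$, small constants $\kappa>0$ and implied constants depend only on $p,K$. We take $\delta$ small, and then $\delta_0$ small.

Time points upward. We write $\langle f\rangle_E$ for a mean, and set
$$D=|U_x|^2+|g_x|,\qquad D(E)=\iint_ED.$$
Define
$$c=\sqrt{-p'(v)},\qquad R=u+\int_v^1c,\qquad S=-u+\int_v^1c.$$
As a function of $(R,S)$, the sound speed has $c_R=c_S>0$. The reflection $(x,u)\mapsto(-x,-u)$ exchanges $R$ and $S$, so every statement about $R$ has a mirror image.

An entropy pair satisfies $q_u=-\eta_v$ and $q_v=-c^2\eta_u$. Equivalently, $q_R=c\eta_R$ and $q_S=-c\eta_S$. Put $w=u-v_x/v$, so that $w_t=c^2v_x+g_x$. Then
$$\eta(v,u)_t+q_x=(\eta_uu_x/v)_x-\tfrac{u_x}{v}(\eta_{uu}u_x+\eta_{uv}v_x)+O(|g_x|),$$
$$\eta(v,w)_t+q_x=-\tfrac{v_x}{v}(\eta_{uv}u_x+\eta_{vv}v_x)+O(|U_x|^3+|g_x|).$$
Thus $\eta^\sharp=\frac12(\eta(v,u)+\eta(v,w))$ and $q^\sharp=q-\eta_uu_x/(2v)$ satisfy
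$$\eta^\sharp_t+q^\sharp_x=-\tfrac1{2v}\nabla^2\eta(U_x,U_x)+O(|U_x|^3+|g_x|).\tag{2.1}$$

For the energy relative to a constant state $U_*=O(\delta)$, we have $\eta^\sharp\asymp|U-U_*|^2+v_x^2$ and $|q^\sharp|\lesssim|U-U_*|^2+u_x^2$. Testing (2.1) with $e^{-|x-x_0|/(C(1+t))}$ gives
$$\sup_{s\le t}\int_{|x-x_0|\le1+t}|U(s)|^2+\int_0^t\!\!\int_{|x-x_0|\le1+t}|U_x|^2\le C_\lambda\delta_0(1+t).\tag{2.2}$$
Testing with the square of a cutoff gives, for a space-time square $Q$ of side $\ell\ge1$,
$$D(Q)\lesssim\ell\langle|U-U_*|^2\rangle_{2Q}+1,\qquad\text{provided }\|g\|\le\ell^{-2}.\tag{2.3}$$
Both squares may be truncated at time $T$.

### A special entropy

Solve the linear Goursat problem
$$(c\eta_R)_S+(c\eta_S)_R=0,\qquad\eta|_{R=0}=0,\qquad\eta|_{S=0}=R+C'R^2,$$
and normalize $q=0$ on $R=0$. At the origin,
$$\nabla^2\eta=2C'\,dR^2+2\eta_{RS}\,dR\,dS-c'(1)\,dv^2.$$
Here $c'(1)<0$ and $\eta_{RS}$ is independent of $C'$. Fix $C'$ so large that $\eta$ is strictly convex near the origin.

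The pair $(\zeta,j)=(\eta_u,q_u)$ is also an entropy pair, equal to $(1,1)$ at the origin. Write $q=\lambda_0\eta$. On $R=0$, the identity $q_R=c\eta_R$ gives $\lambda_0=c$ and $\partial_R\lambda_0=c_R/2$. Hence $\partial_u\lambda_0=-c_R/2$ there. Also $j/\zeta=\lambda_0+\eta\,\partial_u\lambda_0/\zeta$ has zero $R$-derivative there.

From now on these four functions are evaluated at $(v,u-k)$, where the *level* $k$ is $O(\delta)$. Then
$$\eta=(1+O(\delta))(R-k),\qquad q\zeta-\eta j\asymp\eta^2,\qquad j/\zeta=c(k,S)+O((R-k)^2).\tag{2.4}$$
Put $\theta=\eta\zeta/(2v)$. Since $\eta^\sharp=\eta-\zeta v_x/(2v)+O(|U_x|^2)$ and $\zeta u_x-jv_x=\eta_x$, we obtain the key identity
$$\eta^\sharp j^\sharp-q^\sharp\zeta^\sharp=-(q\zeta-\eta j)+\theta_x+O(|\eta||U_x|+|U_x|^2).\tag{2.5}$$

Allow $k=k(t)$, and suppose that $\Psi_x=\eta^\sharp+a_1$ and $\Psi_t=-q^\sharp+a_2$. Let $G=e^{\beta\Psi}$ and $\mathcal J=j^\sharp-\beta\theta$, where $\beta_0\le|\beta|\le\delta^{-1/4}$ and $\beta_0$ is a large constant. Then $\mathcal J\asymp1$, and
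$$\frac{(G\zeta^\sharp)_t+(G\mathcal J)_x}{G}=\zeta^\sharp_t+j^\sharp_x+\beta(\eta^\sharp j^\sharp-q^\sharp\zeta^\sharp-\theta_x)-\beta^2\theta\eta^\sharp+\beta(a_1\mathcal J+a_2\zeta^\sharp).$$
By (2.1) and (2.5), this is at most
$$-\kappa\beta^2(\eta^\sharp)^2+C\big(\beta^2|U_x|^2+|g_x|+|\dot k|\big)+\beta(a_1\mathcal J+a_2\zeta^\sharp).\tag{2.6}$$

## 3. A nonlocal maximum principle

Let $\beta=\pm\delta^{-1/4}$. Set $\varphi=\|g\|$ for the upper sign and $\varphi=\|g\|+\|U_x\|_\infty^2$ for the lower sign. Let $\tau(t)\ge1/\delta$ be nonincreasing. Suppose that
$$|k|\le\delta,\qquad\pm\dot k=\sigma(t)+C_*\varphi,$$
with $\sigma>0$ and $C_*$ a large constant. Define
$$E(x,y,t)=\exp\Big(\beta\int_x^y\eta^\sharp\Big),\qquad\mathcal F(t)=\iint_{x<y}e^{-|x-x_0|/\tau}E\,\zeta^\sharp(x)\zeta^\sharp(y)\,dx\,dy.$$

**Lemma 4.** If $\mathcal F$ is initially finite, then
$$\dot{\mathcal F}\le\big(C/\tau+C\sigma+C|\beta|\varphi-\kappa(|\beta|\sigma)^{2/3}\big)\mathcal F+C\tau.\tag{3.1}$$
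If $\mathcal F(t)\le\delta^{-20}$ for every $x_0$, then $\pm(R(\cdot,t)-k(t))\le\delta^{1.1}$.

*Proof.* Let $\Psi$ be an $x$-primitive of $\eta^\sharp$. Differentiating the level adds $-\dot k\zeta^\sharp$ to (2.1). Convexity and $\int_x^y|g_x|\le(1+y-x)\|g\|$ therefore give
$$\pm(a_2(y)-a_2(x))\le C\varphi-\kappa\sigma(y-x)-\kappa\int_x^y|U_x|^2.$$
Use (2.6) with $\beta$ at $y$ and with $-\beta$ at $x$. The density $E\zeta^\sharp(x)\zeta^\sharp(y)$ obeys a balance law with fluxes $O(E)$. Its source is at most $E$ times
$$\begin{aligned}&-\kappa\beta^2\eta^\sharp(y)^2-\kappa|\beta|\sigma(y-x)-\kappa|\beta|\int_x^y|U_x|^2\\&\qquad+C\sum_{z=x,y}\big(\beta^2|U_x(z)|^2+|g_x(z)|\big)+C\sigma+C|\beta|\varphi.\end{aligned}$$
The bound on the fluxes justifies integration, using cutoffs that shrink at a large fixed speed. The diagonal contributes at most $C\tau$, and the weight at most $C\mathcal F/\tau$.

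The logarithm of $\tilde E=e^{-|x-x_0|/\tau}E$ is $C|\beta|\delta$-Lipschitz. By Fubini,
$$|\beta|\iint\tilde E\int_x^y|U_x|^2\gtrsim\delta^{-1}\iint\tilde E\,\big(|U_x(x)|^2+|U_x(y)|^2\big).$$
This absorbs the endpoint gradient terms, since $\beta^2\ll1/\delta$. The terms with $g_x$ contribute $O(\varphi\mathcal F)$. Finally, scaling gives
$$\int_0^\infty(f'^2+shf^2)\,dh\gtrsim s^{2/3}\int_0^\infty f^2\,dh.$$
Applying this to $f(h)=E(x,x+h)^{1/2}$ proves (3.1).

If $\pm(R-k)>\delta^{1.1}$ at $x_0$, then $\pm\eta^\sharp\gtrsim\delta^{1.1}$ on an interval of length $\kappa\delta^{-0.9}$, by the gradient bound. So $\mathcal F\gtrsim\exp(\kappa\delta^{-0.05})>\delta^{-20}$. ∎

Fix $t_0\le T$ and take the upper sign, with
$$\tau=\delta^{-8}+t_0-t,\qquad\sigma=\tau^{-5/4},\qquad k(0)=\delta^2.$$
Then $k\le6\delta^2$ and $\mathcal F(0)\le\tau(0)^2$. The damping in (3.1) is at least $\kappa\tau^{-5/6}$, and $|\beta|\int\varphi\le1$. Hence $\mathcal F\lesssim\tau^2$ on $[0,t_0]$. Lemma 4 and reflection give
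$$R,S\le2\delta^{1.1}\quad\text{everywhere}.\tag{3.2}$$

## 4. Rarefaction requires dissipation

In this section all sets lie in the domain of the solution, and $\|g\|\le\ell^{-2}$ for every length $\ell$ that occurs.

Unless stated otherwise, an *interval* is a vertical segment $I=\{x\}\times[t_1,t_2]$. Its neighbours of equal length below and above are $I^-$ and $I^+$.

Since $\partial_kq^\sharp=-j^\sharp=-1+O(\delta)$, there is a unique level $k(I)=O(\delta)$ with $\int_Iq^\sharp\,dt=0$. This is a nonlinear average of $R$. For a constant state $U_*$, put
$$Z_\pm=\frac{P-p(v_*)}{c_*}\pm(u-u_*),\qquad\mathcal R=|U-U_*|^2+|U_x|+|g|.$$
Taylor expansion gives
$$R-R_*=Z_++O(\mathcal R),\qquad k(I)-R_*=\langle Z_+\rangle_I+O(\langle\mathcal R\rangle_I).\tag{4.1}$$

**Lemma 5.** There are $C_0,C_1,\kappa_0>0$ with the following property. Let $I=\{0\}\times[0,r]$, and suppose that
$$k(I^-)-k(I)\ge\Delta>0,\qquad r\ge C_0\delta\Delta^{-2}|\log\Delta|.$$
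At the level $k=\frac12(k(I^-)+k(I))$, solve $\Gamma'=(\zeta^\sharp/j^\sharp)(x,\Gamma)$ with $\Gamma(0)=0$. Put
$$\mathcal T_L=\{-L\le x\le0,\ |t-\Gamma(x)|\le5r/4\}.$$
Then $D(\mathcal T_L)=\kappa_0\Delta r$ for some $L\le C_1r/\Delta$.

Moreover, if $L'\le L$ and $\Xi$ is a smooth function with $\Xi_t=1+O(\delta)$, then
$$|\Xi(-L',\Gamma(-L'))-\Xi(0,0)|\lesssim\delta r+\frac1r\iint_{\mathcal T_{L'}}\big|\Xi_x+\Xi_t\zeta^\sharp/j^\sharp\big|.\tag{4.2}$$

*Proof.* Note that $\Delta\lesssim\delta$. We choose $C_1$ large, then $\kappa_0$ small, then $C_0$ large. Suppose that $D(\mathcal T_L)<\kappa_0\Delta r$ for $L=C_1r/\Delta$. Let $d(x)$ be the integral of $D$ over the section of the tube at $x$.

Set $\xi=\int_\Gamma^tj^\sharp$. Define $\Psi$ by $\Psi(0,0)=0$, by $\Psi_t=-q^\sharp$, and by $\Psi_x=\eta^\sharp$ on $\Gamma$. By (2.1),
$$\xi_x=-\zeta^\sharp+O(d),\qquad\Psi_x=\eta^\sharp+O(d).$$
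Thus the level curves of $\xi$ have slope $\zeta^\sharp/j^\sharp+O(d)$. Put $\xi_\pm=\xi(0,\pm r)$ and $\Lambda=\Delta r/12$. The choice of $k$ gives $\Psi(0,\pm r)\ge4\Lambda$.

Let $\chi(\xi)$ be the square of a smooth bump, with mass one and width $h\ge1$, supported in the tube. Put
$$M(x)=\int\chi\Psi\,d\xi-\int\chi\theta\,dt.$$
Differentiate using (2.5), and absorb $\int|\chi'\eta|$ by Young's inequality. Since $|\Psi_\xi|\lesssim|\eta|+|U_x|$,
$$M'\le-\kappa\int\chi\Psi_\xi^2\,d\xi+Cd+Ch^{-2}.\tag{4.3}$$

*The sides stay high.* Centre $\chi$ at $\xi_\pm$, with $h=\kappa\Lambda/\delta$. As $|\Psi_\xi|\lesssim\delta$, the number $M$ differs from $\Psi|_{\xi_\pm}$ by at most $\Lambda/4$. The errors in (4.3) integrate to at most $\Lambda/2$. Hence $\Psi\ge3\Lambda$ on both curves $\xi=\xi_\pm$.

*The minimum stays low.* Take $\beta=-\beta_0$, and let $Y(x)$ be the integral of $G\mathcal J\,dt$ between these curves. On each section $\sup G\lesssim Y$, because $\log G$ is Lipschitz in $t$. So (2.6) gives
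$$Y'\le CdY+C(1+d)e^{-3\beta_0\Lambda}.$$
If $\Psi\ge\Lambda$ on one whole section between the curves, then
$$1\lesssim Y(0)\lesssim Le^{C\kappa_0\Lambda-\beta_0\Lambda}.$$
This is impossible, since $\Lambda/\log L$ is large. Therefore $\Psi$ takes both values $\Lambda$ and $3\Lambda$ on every such section.

*Contradiction.* Take $\chi$ unimodal, of width comparable to $r$, and constant on $[\xi_-,\xi_+]$. The weighted Poincaré inequality gives $r^2\int\chi\Psi_\xi^2\gtrsim\Lambda^2+M^2$. Absorb the errors in (4.3) by changing $M$ by at most $\Lambda$. The modified function satisfies
$$(\arctan(M/\Lambda))'\le-\kappa\Lambda/r^2.$$
This forces $L\lesssim r/\Delta$, contradicting the choice of $C_1$.

For (4.2), differentiate $\Xi$ along the level curves of $\xi$ and average over $|\xi|\le r/2$. This average differs from $\Xi|_\Gamma$ by $O(\delta r)$, and $\int d\lesssim\delta r$. ∎

Let $k_h(x,t)=k(\{x\}\times[t,t+h])$, and let $f^h$ be the ordinary mean of $f$ on that interval. Define the *drop*
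$$\mathsf d_h=\big(k_h(x,t)-k_h(x,t+h)\big)_+.$$
Since $k_{2h}$ lies between the levels of its two halves,
$$|k_{2h}-k_h|\le2\mathsf d_h+k_h(x,t+h)-k_h(x,t).\tag{4.4}$$

**Lemma 6.** Let $Q$ have side $\ell$, with $8Q$ in the domain. For $1\le h\le\ell$,
$$\big\langle|k_h-R|+|U^h-U|+|P^h-p(v)|\big\rangle_Q\lesssim(h/\ell)^{1/12}.$$

*Proof.* We may assume $h\le\kappa\ell$. By (2.3), $D(4Q)\lesssim\ell$. The identities $v_t=u_x$, $w_t=c^2v_x+g_x$ and $u=w+v_x/v$ show that the left side is $O(h\ell^{-1/2})$. This handles $h\le\ell^{1/4}$.

For larger $h$, take $\Delta=(h/\ell)^{1/4}+h^{-1/3}$. By Lemma 5, each point with $\mathsf d_h\ge\Delta$ has dissipation at least $\kappa_0\Delta h$ within distance $Ch/\Delta$. By Fubini, such points fill a fraction $O(h/(\ell\Delta^3))=O(\Delta)$ of $2Q$. Thus $\langle\mathsf d_h\rangle_{2Q}\lesssim\Delta$.

The last two terms of (4.4) together have mean $O(h/\ell)$. Summing over dyadic scales gives
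$$\langle|k_h-R|\rangle_{2Q}\lesssim(h/\ell)^{1/4}+\ell^{-1/12}.$$
Also $|\partial_tk_H|\lesssim1/H$. Taking $H=h^{4/5}\ell^{1/5}$ bounds the mean of any time increment of $R$ of size at most $h$ by $C(h/\ell)^{1/12}$. Reflection finishes the proof. ∎

The next lemma improves the quadratic estimate (2.3).

**Lemma 7.** Let $\sigma$ be small and let $Q$ have side $\ell\ge\sigma^{-40}$. Let $\Sigma$ be the union of the squares $4Q+(\pm c_*s,-s)$ for $0\le s\le\sigma^{-1/4}\ell$. Suppose that $\langle|U-U_*|^3\rangle\le\sigma^3$ on every square in $\Sigma$ of side at least $\sigma^{24}\ell$. Then
$$D(Q)\lesssim\sigma^{2.04}\ell.$$

*Proof.* By (2.3), also $\langle|U_x|\rangle\lesssim\sigma^3$ on these squares, away from the boundary of $\Sigma$. Put $\Delta=\sigma^{1.1}$ and $H=\sigma^{0.9}\ell$, and consider $\sigma^{24}\ell\le h\le H$.

Since $\langle|k_h-R_*|^3\rangle\lesssim\sigma^3$, points where either level in $\mathsf d_h$ differs from $R_*$ by more than $\sigma^{0.9}$ contribute $O(\sigma^{1.2})$ to $\langle\mathsf d_h\rangle_{2Q}$.

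At any other point with $\mathsf d_h\ge\Delta$, apply (4.2) with $\Xi=t-x/c_*$. By continuity, the tube stays in $\Sigma$, inside a straight strip of width $C\sigma^{0.9}h/\Delta$. By (2.3), the region swept by these tubes has dissipation $O(\sigma^{7/4}\ell)$. Fubini bounds the fraction of such points by
$$C\,\frac{\sigma^{0.9}h}{\Delta\ell}\cdot\frac{\sigma^{7/4}\ell}{\Delta h}=C\sigma^{0.45}.$$
They contribute $O(\sigma^{1.35})$. Hence $\langle\mathsf d_h\rangle_{2Q}\lesssim\sigma^{1.1}$.

The telescoping term in (4.4) has mean $O(\sigma h/\ell)$. Sum dyadically, using Lemma 6 at the bottom scale. With (4.1) and reflection, this gives
$$\langle|Z_\pm-Z_\pm^H|\rangle_{2Q}\lesssim\sigma^{1.1}|\log\sigma|.$$
Interpolation with the $L^3$ bound gives $\langle|Z_\pm^2-(Z_\pm^H)^2|\rangle_{2Q}\lesssim\sigma^{2.04}$.

Up to errors of mean $O(\sigma^3)$, the modified relative energy and its flux are $(Z_+^2+Z_-^2)/4$ and $c_*(Z_+^2-Z_-^2)/4$. Testing (2.1) with a cutoff $\chi$ supported in $2Q$ yields
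$$D(Q)\lesssim\sigma^{2.04}\ell+\sum_\pm\Big|\iint\chi Z_\pm^H(\partial_t\pm c_*\partial_x)Z_\pm^H\Big|.$$
By (1.5),
$$(\partial_t\pm c_*\partial_x)Z_\pm=c_*^{-1}\partial_t\big[P-p(v_*)+c_*^2(v-v_*)\big].$$
The bracket is $O(\mathcal R)$. So the last integrals are $O(\ell^2\sigma^3/H)=O(\sigma^{2.1}\ell)$. ∎

## 5. Near a minimum of the pressure

Fix $a=1/200$ and $N=10^5$. Consider a slab $t_-\le t\le t_+$ on which $\|g\|\le(t_+-t_-)^{-2}$. Suppose that $m=p(1)+O(\delta)$ and $h_*\ge1$ are such that the *excess*
$$e(I)=\langle P\rangle_I-m$$
is nonnegative for every interval in the slab of length at least $h_*$. Define $v_*$ by $p(v_*)=m$, and put $B=v_*-v$.

Call an interval $I$ in the slab *$\omega$-admissible* if $|I|\ge\omega^{-N}h_*$ and its distance from $t_-$ is at least $\omega^{-N}|I|$.

**Proposition 8.** If $0<\omega\le1/2$, $I$ is $\omega$-admissible and $e(I)\le\omega$, then
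$$\langle Z_\pm\rangle_{I^{--}}\le\langle Z_\pm\rangle_{I^-}+\omega^{1+a}.$$

The statement does not depend on $u_*$. We first record how it is iterated. Suppose it holds at level $\omega'$, that $e(J),e(J^+)\le\omega'/2$, and that the intervals involved are admissible. Half of an interval has at most twice its excess. So each of the following moves raises $\langle Z_\pm\rangle_J$ by at most $2\omega'^{1+a}$.

| Move | New interval | Its upper neighbour |
|---|---|---|
| Shift | $J^-$ | $J$ |
| Double | $J^-\cup J^{--}$ | $J\cup J^+$ |
| Halve | lower half of $J$ | upper half of $J$ |

Since $e(J)=\frac{c_*}2\langle Z_++Z_-\rangle_J$, the excess rises by $O(\omega'^{1+a})$ per move.

*Proof of Proposition 8.* The statement is trivial for $\omega\ge\delta^{1/2}$. We prove it for smaller $\omega$, assuming it for all $\omega'\in[\omega^{1-a/2},1/2]$. Finitely many such steps reach any $\omega$.

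Translate so that $I=\{0\}\times[-r/2,r/2]$. Every interval used below has length between $\omega^{100}r$ and $\omega^{-100}r$, and lies within distance $\omega^{-100}r$ of $I$. As $Na/2=250$, all are admissible at the levels $\omega'$.

Since $P^h\ge m$ for $h\ge h_*$, Lemma 6 and (2.3) give
$$\langle B_-+|U_x|+|g|\rangle_Q\lesssim\omega^3\tag{5.1}$$
on all squares in this region that lie below $t=r/4$ and have side at least $\omega^3r$.

**Step 1. Control along a line.** *Let $e\ge\omega$ and $e(J),e(J^+)\le e$. Then*
$$|\langle Z_\pm\rangle_{J'}-\langle Z_\pm\rangle_J|\lesssim e$$
*for every interval $J'$ below $J$, of length at least $e^{70}|J|$, contained within distance $e^{-2}|J|$ of $J$.*

We may assume $e<\delta$. Use the moves with $\omega'=e^{1-a/2}$. Every cell of a dyadic grid of mesh comparable to $e^{71}|J|$ in the stated range is reached in $O(|\log e|)$ moves: first double, then shift and halve according to a binary expansion.

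The total cost is less than $e/2$. Thus the current interval and its upper neighbour have excess at most $2e$ and $4e$, and all moves are allowed. This bounds both averages from above. Their sum is nonnegative, which gives the lower bounds. A general $J'$ is a union of cells, up to a fraction $O(e)$ of its length.

**Step 2. From a mean to an $L^3$ bound.** *Let $e\ge\omega$, and let $Q\subset\{t\le0\}$ have side $\ell\in[\omega r,\omega^{-2}r]$ and $\langle B\rangle_Q\le e$. Consider the column directly below $Q$, of height a fixed multiple of $\ell$. There is a constant $u_Q$ such that*
$$\langle(|B|+|u-u_Q|)^3\rangle_{Q'}\lesssim e^3$$
*for every square $Q'$ in this column of side at least $e^{30}\ell$.*

Again assume $e<\delta$. By (5.1), $\langle|B|+|P-m|\rangle_Q\lesssim e$. Let $\chi(t)$ be a unimodal cutoff in the time range of $Q$, equal to one on its middle half. Put $\pi(x)=\ell^{-1}\int\chi(P-m)\,dt$. Since $P_{xx}=B_{tt}$,
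$$\sup|\pi|\lesssim\langle|\pi|\rangle+\ell^2\langle|\pi''|\rangle\lesssim e$$
across the width of $Q$.

Write $\chi$ as a superposition of indicators of intervals. Nonnegativity of the excess shows that, on every vertical line, the two central intervals of length $\ell/10$ have excess $O(e)$. Step 1 now gives $P^h-m=O(e)$ throughout the column, with $h=e^{66}\ell$. Lemma 6, on squares of side comparable to $e^{30}\ell$, gives the bound for $B$.

Step 1 also gives $u^h-\hat u(x)=O(e)$. Here $\hat u=\int\chi_1u\,dt$, and $\chi_1$ is a unit-mass bump of width comparable to $\ell$ in the column. Since $\hat u'=\int\chi_1'B\,dt$, the oscillation of $\hat u$ is $O(e)$. Lemma 6 gives the bound for $u$.

**Step 3. Control in a cone.** Set $u_*=\langle u\rangle_{\{0\}\times[0,r/4]}$ and
$$\Delta=\tfrac12\omega^{1+a},\qquad X=4C_1r/\Delta,\qquad s_1=c_*+K_1\omega.$$
The constant $K_1$ is chosen in Step 4. Define potentials, vanishing at the origin, by
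$$d\phi=B\,dx-(u-u_*)\,dt,\qquad d\psi=(u-u_*)\,dx-(P-m)\,dt.$$
They are Lipschitz. By Step 1, on the axis segment $-2X\le t\le0$ they are $C\omega$-Lipschitz up to an additive error $O(\omega^3r)$.

For $s\in\{c_*,s_1\}$,
$$(\partial_t\pm s\partial_x)(\psi\pm s\phi)=-F_s,\qquad F_s=P-m-s^2B.$$
On the diamond $W_s=\{|x|/s-2X\le t\le-|x|/s\}$, define
$$\phi_s(x,t)=\frac{(\psi+s\phi)(0,t-x/s)-(\psi-s\phi)(0,t+x/s)}{2s}.$$
This function has the same approximate $C\omega$-Lipschitz bound, with $C$ independent of $K_1$. Also $|\phi_{s_1}-\phi_{c_*}|\lesssim\omega^2X$ on $W_{c_*}$. From here on, implied constants may depend on $K_1$.

D'Alembert's formula reads
$$-\operatorname{sgn}(x)(\phi-\phi_s)=\frac1{2s}\int F_s\,dt.\tag{5.2}$$
The integral runs over the two segments of speed $\pm s$ joining $(x,t)$ to the axis. Since $p''>0$,
$$F_{s_1}\ge-C(\omega^2+|U_x|+|g|),\qquad|F_{c_*}|\lesssim B^2+|U_x|+|g|.$$
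To use bounds on squares of side $h$ along a segment, we average over translates of size $h$. This changes the potentials by only $O(h)$.

Put $\Phi=-\operatorname{sgn}(x)(\phi-\phi_{s_1})$. It vanishes on the axis. By (5.1), (5.2) and $\phi_x=B$, it has two further properties on $W_{s_1}$:

1. $\Phi\ge-C\omega^2X$.
2. Moving horizontally away from the axis by a distance $d$ increases $\Phi$ by at most $C(\omega d+\omega^3X)$.

Let $\mathcal E=\max_{W_{c_*}}|\Phi|\lesssim\delta X$, and take $\omega X\le d\le\kappa X$. Every square of side $d$ in $W_{c_*}$ has
$$\langle B\rangle\le e:=C(\omega+\mathcal E/d).$$
Consider a point of $W_{c_*}$ at least $Cd$ below the upper boundary. Its two segments of speed $\pm c_*$ are covered by columns to which Step 2 applies. So (5.2), averaged over translates of size $e^2d$, gives $|\Phi|\lesssim e^2X$ at that point.

Every other point of $W_{c_*}$ is reached from such a point, or from the axis, by moving outward a distance $O(d)$. Properties 1 and 2 give
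$$\mathcal E\le C_2\big(\omega d+X\mathcal E^2/d^2\big).$$
If $\mathcal E\ge\omega^2X$, choose $d=(2C_2X\mathcal E)^{1/2}$. In either case we obtain $\mathcal E\lesssim\omega^2X$. Using properties 1 and 2 again,
$$|\phi-\phi_{s_1}|\lesssim\omega^2X\quad\text{on }W_{s_1}.\tag{5.3}$$

Consequently $B=\phi_x$ and $u-u_*=-\phi_t$ have means $O(\omega^{1-a})$ on squares of side $r/1000$ in $W_{s_1}$. With $\sigma=C\omega^{1-a}$, Step 2 gives
$$\langle|U-U_*|^3\rangle_{Q'}\le\sigma^3\tag{5.4}$$
for every square of side at least $\sigma^{25}r$ in
$$W'=\{-X\le t\le-|x|/s_1-r/10\}.$$

**Step 4. Excluding a drop.** By (5.1) and (5.4), we can translate $I^-$ and $I^{--}$ horizontally by at most $\omega^2r$ so that $\langle\mathcal R\rangle\lesssim\sigma^2$ on both. This changes their averages of $Z_+$ by $O(\omega^2)$. By (4.1) and Step 1, both levels are $R_*+O(\omega)$, with a constant independent of $K_1$.

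If the conclusion fails for $Z_+$, the level drops by at least $\Delta$ between the translated intervals. Consider the tube from Lemma 5, whose centre starts at time $-3r/2$. Use (4.2) with
$$\Xi=t-\frac x{c_*}+\frac{c_S(U_*)}{c_*}\phi.$$
Since $S-S_*=c_*B-(u-u_*)+O(B^2)$, the linear terms cancel by (2.4):
$$|\Xi_x+\Xi_t\zeta^\sharp/j^\sharp|\lesssim|k-R_*|+\mathcal R.$$
As long as the tube stays in $W'$, estimates (5.3) and (5.4) therefore give
$$\big|\Gamma(x)+3r/2+|x|/c_*\big|\le C_3\omega|x|+r/100.$$
Here $C_3$ is independent of $K_1$, because all terms depending on $K_1$ are $O(\sigma^2X)=o(r)$.

Choose $K_1=2C_3$. By continuity, the whole tube stays at least $r/8$ below the upper boundary of $W'$, and above $t=-X/2$. Cover it by squares of side $r/1000$. Their sets $\Sigma$ lie in $W'$, so Lemma 7 gives
$$\kappa_0\Delta r=D(\mathcal T_L)\lesssim\sigma^{2.04}X\lesssim\omega^{1.02}r.$$
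This contradicts $\Delta=\frac12\omega^{1.005}$. Reflection treats $Z_-$. ∎

## 6. Proof of Theorem 3

### Long intervals

Put $\alpha=a/(8(N+1))$. We claim that every interval satisfies
$$\langle P\rangle_I\ge p(1)-3\delta^2-|I|^{-\alpha}.\tag{6.1}$$
For an interval of length $r$ with top time $t$, set
$$\Theta(I)=\langle P\rangle_I+r^{-\alpha}-\delta^2(r/t)^\alpha.$$
By periodicity, $\Theta$ attains its minimum at some $I$. Suppose the minimum is below $p(1)-3\delta^2$. Then
$$\vartheta:=r^{-\alpha}+\delta^2(r/t)^\alpha\lesssim\delta,\qquad\langle P\rangle_I<p(1)-2\delta^2.$$
Horizontal translation by at most $\delta^2r$ changes $\langle P\rangle_I$ by $O(\delta^3)$. Averaging over these translates and using (2.2) shows that $r/t\to0$ as $\delta_0\to0$.

We may therefore assume that $H=\vartheta^{-N-1}r\le t/2$, and that $\|g\|\le t^{-2}$ on $[t/2,t]$. Put $h_*=\vartheta^{N+1}r\ge1$. By minimality, Section 5 applies on the slab $[t-H,t]$ with
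$$m=\max\big(\langle P\rangle_I-e_0,\ \min P\big),\qquad e_0=2\vartheta^{1-a/8}.$$

Split $I$ into $n=\lceil\vartheta^{-a/4}\rceil$ equal pieces. Each has excess at most $ne_0\ll\omega:=\vartheta^{1-a/2}$. Some piece $J$ other than the top one satisfies
$$\langle P\rangle_J\le\langle P\rangle_I+2e_0/n.$$
Double repeatedly until the length lies in $[2r,4r]$. All intervals involved are $\omega$-admissible. The resulting interval $I'$ satisfies
$$\langle P\rangle_{I'}\le\langle P\rangle_I+2e_0/n+C\omega^{1+a}|\log\vartheta|=\langle P\rangle_I+o(\vartheta).$$
Its top time is at most $t$, so the penalty in $\Theta$ has decreased by at least $\kappa\vartheta$. This contradicts minimality and proves (6.1).

### Shorter intervals

Let $\mathcal H(b,\ell)$ be the following assertion: there is $T_1$, independent of $T$ and $\delta_0$, such that
$$\langle P\rangle_I\ge p(1)-\delta^{1+b}$$
for all intervals of length $\ell$ with times in $[T_1,T-\ell]$. By (6.1), $\mathcal H(1/10,\delta^{-2/\alpha})$ holds.

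For $b\le1/10$ and $\ell\ge\delta^{-1.1}$, we show that
$$\mathcal H(b,\ell)\Longrightarrow\mathcal H(b/4,\ell'),\qquad\ell'=\max(\delta^{1/2}\ell,\delta^{-1.1}).$$
We have $R+S=2(P-p(1))+O(\delta^2)$. So (3.2) and $\mathcal H(b,\ell)$ give $\langle|U|\rangle_I\lesssim\delta^{1+b}$ on the same intervals. By (2.3), squares of side $X\ge\delta^{-1/2}\ell$ lying sufficiently far above $T_1$ have dissipation $O(\delta^{2+b}X+1)$. The final time layer of thickness $\ell$ is absorbed in this bound.

Take $\Delta=\delta^{1+b/3}$ and $\ell'\le r\le2\ell/\delta$. The length condition of Lemma 5 holds, and
$$\delta^{2+b}r/\Delta+1\ll\Delta r.$$
Thus no drop of size $\Delta$ occurs at these scales. By (4.1) and reflection, each doubling raises $\langle P\rangle$ by $O(\Delta)$.

Starting from length $\ell'$, we reach length $\ell/\delta$ in $O(|\log\delta|)$ doublings. There $\langle P\rangle\ge p(1)-2\delta^{1+b}$. After enlarging $T_1$, this proves the implication.

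After at most $4/\alpha$ steps we obtain $\mathcal H(b,\delta^{-1.1})$ with a fixed $b>0$.

### The pointwise bound

Fix $t_0$, large in terms of $\delta$, and put $t_1=t_0-\delta^{-2.9}$. In the conservation law
$$(u+1-v)_t+(u+P-p(1))_x=0,$$
both density and flux equal $R+O(\delta^2)$. Integrating over right triangles with legs $\delta^{-1.1}$ transfers the bound on vertical means to horizontal means. Hence
$$\int_x^yR(\cdot,t_1)\ge-C\delta^{1+b}(y-x)-C\delta^{-0.1}.$$

Apply Lemma 4 on $[t_1,t_0]$ with the lower sign, taking
$$\tau=\delta^{-8},\qquad\sigma=\delta^4,\qquad k(t_1)=-2C\delta^{1+b}.$$
Initially $\mathcal F\le\exp(C\delta^{-0.35})$. The damping rate is at least $\kappa\delta^{2.5}$, which gives a factor $\exp(-\kappa\delta^{-0.4})$ over the interval. So $\mathcal F(t_0)\le\delta^{-20}$.

The level moves by $O(\delta^{1.1})$. Therefore $R,S\ge-C\delta^{1+b}$ at time $t_0$. On the remaining bounded range of times, (2.2) and the gradient bound give $|U|\le\delta^2$ when $\delta_0$ is small. Together with (3.2), this proves Theorem 3 after decreasing $b$. ∎

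## 7. Proof of Theorem 1

We first treat smooth solutions periodic in $x_2$, with constants independent of the period. By the classical local theory, such a solution continues as long as $V$ stays bounded in $H^2$. Write $\varrho=\log\rho$. We may assume that $\delta$ is small.

**Proposition 9.** For each small $\delta$ there is $\delta_2>0$, and for each $M$ there is $\epsilon_2>0$, with the following property. If initially
$$|\varrho|+|u_2|\le\delta_2,\qquad|u_1|\le M,\qquad|\nabla V|_1\le\epsilon_2,$$
then the solution is global, and
$$|\varrho|+|u_2|\le\delta,\qquad|u_1|\le M+1,\qquad|\nabla V|_1\lesssim\delta^2,\qquad|\partial_1V|_1\lesssim\epsilon_2e^{-\lambda t}.$$

*Proof.* Assume on $[0,T]$ that $|\varrho|+|u_2|\le\delta$ and $Y:=\sup_t|\nabla V|_1\le\delta$. We improve both bounds.

*Derivatives.* This is a weighted form of the energy method of [MN]. Put $n_j=\|\nabla\mathbf u\|_{H^2(\Omega_j)}$, $c_1^2=p_0\gamma$ and $D_t=\partial_t+\mathbf u\cdot\nabla$. The derivative $Z=(z_0,\mathbf z)=\partial_iV$ solves
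$$D_tz_0+\operatorname{div}\mathbf z=f_0,\qquad D_t\mathbf z+c_1^2\nabla z_0-\mathcal L\mathbf z=\mathbf f,$$
where $f_0=-\mathbf z\cdot\nabla\varrho$ and
$$\mathbf f=-\mathbf z\cdot\nabla\mathbf u+\partial_i\big[(e^{-\varrho}-1)\mathcal L\mathbf u-c_1^2(e^{(\gamma-1)\varrho}-1)\nabla\varrho\big].$$
On $\Omega_j$, Sobolev's inequalities give
$$\|f_0\|_{H^1}+\|\mathbf f\|_{L^2}\lesssim\delta\|\mathbf z\|_{H^2}+(\delta+n_j)\|z_0\|_{H^1}.$$

Take $\chi=\operatorname{sech}(\kappa_2(x_2-y_0))$, with fixed $\kappa_2\ll\kappa_1\ll1$, and define
$$\mathcal E=\int\chi\Big(\sum_{|\beta|\le1}\big(c_1^2|\partial^\beta z_0|^2+|\partial^\beta\mathbf z|^2\big)+\kappa_1\mathbf z\cdot\nabla z_0\Big).$$
Viscosity dissipates $\nabla\mathbf z$ and $\nabla^2\mathbf z$, and the cross term dissipates $\nabla z_0$. Transport contributes only $\nabla\mathbf u$ and $u_2\chi'$, so the size of $u_1$ does not enter.

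Let $\Pi Z$ be the convolution of $\bar Z$ with a unit Gaussian. Poincaré's inequality gives $\int\chi|Z-\Pi Z|^2\lesssim\int\chi|\nabla Z|^2$. Hence
$$\dot{\mathcal E}+\kappa\Big(\mathcal E+\int\chi|\nabla^2\mathbf z|^2\Big)\lesssim\|\Pi Z\|_\infty^2+\sum_j\chi(j)(n_j+n_j^2)|Z|_1^2.\tag{7.1}$$

Let $\mathcal N=\sup_{j,t}\int_0^te^{-\kappa(t-s)}n_j^2\,ds$. Integrate (7.1), take the supremum over $y_0$, and sum over $i$. The last term contributes $O((\mathcal N^{1/2}+\mathcal N)Y^2)$, which is absorbed. Thus
$$Y^2+\mathcal N\lesssim\epsilon_2^2+\sup_t\|\Pi\partial_2V\|_\infty^2\lesssim\delta^2.\tag{7.2}$$
For $i=1$ we have $\Pi Z=0$. Repeating the argument with the time weight $e^{\kappa t/2}$ gives
$$|\partial_1V(t)|_1\lesssim\epsilon_2e^{-\lambda t}.\tag{7.3}$$

*The averaged flow.* Put $v=1/\bar\rho$ and $\hat u_i=\overline{\rho u_i}/\bar\rho$. In the mass coordinate $dx=\bar\rho\,dx_2-\overline{\rho u_2}\,dt$,
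$$v_t=\hat u_{2,x},\qquad\hat u_{2,t}+(p_0v^{-\gamma})_x=\nu(\hat u_{2,x}/v)_x+g_{2,x},\qquad\hat u_{1,t}=\mu(\hat u_{1,x}/v)_x+g_{1,x}.$$
Here, with $(\mu_1,\mu_2)=(\mu,\nu)$,
$$g_i=-\overline{\rho(u_i-\hat u_i)(u_2-\hat u_2)}-\mu_i\partial_2\Big(\overline{(\rho-\bar\rho)(u_i-\bar u_i)}\big/\bar\rho\Big).$$
These expressions are quadratic in the oscillating parts. Cauchy–Schwarz, Poincaré's inequality and (7.3) give $\|g_i(t)\|\lesssim\epsilon_2e^{-\lambda t}$.

We use two classical facts about uniformly parabolic equations in divergence form. The fundamental solution has a Gaussian upper bound [A]. A homogeneous solution bounded by $M$ has spatial increments at most $CM(|x-x'|/\sqrt t)^\kappa$ [N].

The first fact shows that $g_1$ changes $\hat u_1$ by $O(\epsilon_2)$, so $|u_1|\le M+1$. Together they bound the oscillation of $\hat u_1$ over distances $2/\delta$ by
$$C\epsilon_2+C\min\big(\epsilon_2(\delta^{-1}+\sqrt t),\ M(\delta^2t)^{-\kappa/2}\big).$$
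For $\epsilon_2$ small in terms of $M$ and $\delta$, this is at most $\delta$ for all $t$.

*Low frequencies.* The mean $\bar V$ solves the equations linearized at zero, with a source $F$ satisfying $|F|_0\lesssim\delta Y$. Here we use $\overline{u_1\partial_1V}=\overline{(u_1-\bar u_1)\partial_1V}$. The linear semigroup $\mathcal S(t)$ satisfies
$$\|\partial_2^l\Pi\mathcal S(t)F\|_\infty\lesssim(1+t)^{-l/2}|F|_0,\qquad l=0,1.$$
Indeed, near zero frequency its eigenvalues are $-\mu\xi^2$ and $\pm ic_1\xi-\nu\xi^2/2+O(\xi^3)$, with smooth projections. The other frequencies are uniformly damped. After removing the translations, apply $\|f\|_1^2\lesssim\|\hat f\|_2\|\hat f'\|_2$ to the kernels.

Use Duhamel's formula over a time $\min(t,\tau)$, where $1\le\tau\le\delta^{-2}$. For $\bar u_1$, use the oscillation bound just proved. This gives
$$\|\Pi\partial_2V(t)\|_\infty\lesssim\epsilon_2+\delta\tau^{-1/2}+\tau^{1/2}\delta Y.$$
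Taking $\tau$ to be a small multiple of $\delta^{-2}$ in (7.2) yields $Y\lesssim\delta^2$.

*Closing the bounds.* After a fixed rescaling, Theorem 3 applies to $(v,\hat u_2)$ with $C\delta$ in place of $\delta$, provided $\delta_2$ and $\epsilon_2$ are small. Its constants do not involve $M$. Therefore
$$|\varrho|+|u_2|\lesssim\delta^{1+b}+Y\ll\delta.$$
Both bounds have improved, and continuation finishes the proof. ∎

### The initial layer

Planar periodic solutions converge exponentially in $H^5$ to the constant state with the same mass and momentum, uniformly on bounded sets of data $V(0)$. This is classical, and we recall why it holds for every $\gamma\ge1$.

Use mass coordinates, with $p=p_0v^{-\gamma}$ and the mean velocity subtracted. Let $v_0$ be the mean of $v$, and put $w=u-\nu(\log v)_x$. Then
$$\frac d{dt}\int\Big(\frac{u^2+w^2}4+\int_{v_0}^v(p(v_0)-p)\Big)=-\frac\nu2\int\Big(\frac{u_x^2}v+\gamma p\,(\log v)_x^2\Big).$$
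This bounds $(\log v)_x$ in $L^2$, hence bounds $v$ above and below. Poincaré's inequality then gives exponential decay. Differentiating the parabolic equations for the velocities and the damped equation $\nu w_t=\gamma p(u-w)$ gives decay of the higher derivatives.

Choose $\delta_1$ so that the limiting constants satisfy $|\varrho|+|u_2|\le\delta_2/2$. This choice is independent of the profile. Put $M=\|w_1\|_\infty+1$, and take $\epsilon_2$ from Proposition 9. Choose $T_0$ so that the planar solutions at time $T_0$ are within $\kappa\min(\epsilon_2,\delta_2)$ of their limits in $H^5$.

Mollify the profile in $y$ at scale $\varepsilon$. Let $V^{\rm a}$ be the corresponding family of planar solutions, evaluated at $y=\varepsilon x_2$. On $[0,T_0]$, the linearized planar equations bound its $y$-derivatives of order $l$ in $H^{5-l}$, by $C$ for $l\le2$ and by $C/\varepsilon$ for $l=3$.

Thus $V^{\rm a}$ is bounded in $W^{3,\infty}$, and each derivative of order at most three that contains $\partial_2$ is $O(\varepsilon)$. Its residual is $O(\varepsilon)$ in $|\cdot|_2$ for the density equation and in $|\cdot|_1$ for the velocity equation. The initial error is $O(\varepsilon)$ in $|\cdot|_2$.

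Set
$$\mathcal G(t)=\sup_{s\le t}|V-V^{\rm a}|_2^2+\sup_j\int_0^t\|\mathbf u-\mathbf u^{\rm a}\|_{H^3(\Omega_j)}^2\,ds.$$
Differentiate the difference equations up to twice and test with the weights $\chi$. Viscosity absorbs the top-order coupling terms, and the nonlinear terms are bounded by the Sobolev products used above. While $\mathcal G\le1$,
$$\mathcal G(t)\le C\varepsilon^2+C\int_0^t\mathcal G+C\mathcal G(t)^{3/2}.$$
Gronwall's inequality and continuity give existence up to $T_0$, with $\mathcal G(T_0)\le C\varepsilon^2$. For small $\varepsilon$, Proposition 9 applies at time $T_0$. This gives all the stated estimates.

### General data and uniqueness

Replace $y$ in the profile by $n\sin(y/n)$, and smooth the resulting periodic data with an error tending to zero in $|\cdot|_2$. All preceding bounds are uniform in $n$. Local compactness gives a global strong solution with the same bounds.

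For two strong solutions with the same data, let $\mathcal D(t)$ be the supremum of $|V-V'|_0^2$ up to time $t$. The weighted $L^2$ estimate for their difference gives
$$\mathcal D(t)\le C\sup_j\int_0^t(1+n_j^2+n_j'^2)\,\mathcal D\,ds.$$
The terms involving $n_j,n_j'$ arise from $\|\nabla\mathbf u\|_{L^\infty(\Omega_j)}$ and $\|\nabla^2\mathbf u\|_{L^4(\Omega_j)}^2$. By interpolation with the $H^2$ bound, both are $O(1+n_j)$, so the squares may be replaced by first powers. Their time integrals are $O(\sqrt t)$ uniformly in $j$. Hence $\mathcal D=0$ on a short interval, and then for all time. ∎
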